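\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Scattering on the Witten bubble and the Hawking wormhole]{Scattering on the Witten Bubble and the Hawking Wormhole without Special Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bachelot's scattering theorem for the Klein-Gordon equation on the Witten bubble of nothing and on the Lorentzian Hawking wormhole: the wave operators are isomorphisms between the one-particle spaces, the scattering operator is unitary, and its quantization fixes the Fock vacuum. The classical Darboux transformation, evaluated at time zero, factors each wave operator into a rotation and two diagonal matrices. The required bounds come from a telescoping product, and one integration by parts replaces the spectral analysis of the radial Hamiltonian. The statements on the scattering operator hold without infrared cut-off.
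\end{abstract}

\maketitle

\section{Introduction}

The bubble of nothing was found by Witten \cite{witten} in 1982 as the outcome of a semiclassical decay of the Kaluza-Klein vacuum. In this space-time the fifth dimension closes off along a sphere, which contracts and then expands for ever. Keeping two opposite points of the fifth dimension, one obtains the Lorentzian form of a wormhole considered by Hawking \cite{hawking}. Scalar waves on the bubble were studied by Bhawal and Vishveshwara \cite{bhawal}. Recently Gautam \cite{gautam} has obtained decay estimates and global solutions of semilinear equations there.

The scattering theory on both space-times is due to Bachelot \cite{bachelot}. After a rescaling, the Klein-Gordon equation and its limit at large times take the form
\begin{gather}
\partial_t^2v+Av-\frac{1}{\cosh^2t}\Delta_{S^2}v=0,\label{kg}\\
\partial_t^2v+Av=0,\label{free}
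\end{gather}
where $A$ does not involve $t$ or the sphere. The main result of \cite{bachelot}, Theorems 9.1--9.5, concerns massive fields and massless fields with an infrared cut-off. It says that the wave operators comparing \eqref{kg} with \eqref{free} are isomorphisms between spaces of type $H^{1/2}\times H^{-1/2}$, that the scattering operator is an isometry, and that no particle is created. The proof solves the Cauchy problem through global hyperbolicity. It then diagonalizes $A$, by compactness for massive fields, and by subordinacy theory and Legendre functions for massless fields on the bubble. Finally it solves the equation in $t$ by Ferrers functions, and uses their connection formulas, an integral representation and the asymptotics of the Gamma function.

For a single mode, an algebraic explanation of the absence of particle creation is known. The equation in $t$ is that of a mode on three-dimensional de Sitter space, whose transparency was noticed by Bousso, Maloney and Strominger \cite{bousso}. Lagogiannis, Maloney and Wang \cite{lmw} derived it, together with the transmission coefficient, from the Darboux factorization \cite{infeld,crum}. Compton and Morrison \cite{compton} turned this factorization into conservation laws. These arguments relate $t=-\infty$ to $t=+\infty$ at a fixed angular momentum $l$. The isomorphism theorem needs in addition a two-sided comparison with the data at $t=0$, uniform in $l$. For scattering in function spaces on de Sitter-like manifolds we refer to \cite{vasy,cicortas}.

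Our observation is that the same factorization gives this comparison almost for free. Write $A=k^2$, $-\Delta_{S^2}=l(l+1)$, and
\begin{equation}\label{NR}
N_p:=\begin{pmatrix}p^{1/2}&0\\0&p^{-1/2}\end{pmatrix},\qquad
R(s):=\begin{pmatrix}\cos s&\sin s\\-\sin s&\cos s\end{pmatrix}.
\end{equation}
At $t=0$ a Darboux step merely exchanges position and velocity, up to factors. As a result the wave operators are $N_k^{-1}R(\pm\theta_l)N_{\beta_l}$, where $\theta_l$ is real and
\[
\beta_0=k,\qquad \beta_l\beta_{l-1}=k^2+l^2.
\]
The frequency at time zero, $\gamma_l=\sqrt{k^2+l(l+1)}$, nearly satisfies the same recurrence, and the accumulated error is controlled by $\prod_{j\geq2}(1-j^{-2})=\frac12$. The theorem is then read off from these matrices.

In Section 2 we define $A$ and bound it from below. Section 3 introduces the function spaces and solves the Cauchy problem. Section 4 contains the two lemmas just described, and deduces the existence of asymptotic states of finite energy (Theorems 6.3 and 8.2 of \cite{bachelot}). The main theorem is proved in Section 5. The reduction to \eqref{kg} and the use of a decreasing energy follow \cite{bachelot}, but no result of that paper is assumed. Beyond elementary analysis we use the Friedrichs extension, the spectral theorem and the basic properties of Fock space.

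\section{Klein-Gordon fields on the bubble and the wormhole}

The Witten space-time is $\RR_t\times\RR^2\times S^2$. With polar coordinates $(x,\psi)$ on $\RR^2$, its metric is
\[
ds^2=\cosh^2x\,\big[dt^2-dx^2-\cosh^2t\,g_{S^2}\big]-\tanh^2x\,d\psi^2,
\]
which is smooth at $x=0$. Let $M\geq0$. The equation $\square u+M^2u=0$ is equivalent to \eqref{kg} for the profile $v=(\cosh t)u$, with
\begin{equation}\label{AW}
A=-\frac{1}{\sinh 2x}\partial_x(\sinh 2x\,\partial_x)-\frac{\cosh^4x}{\sinh^2x}\partial_\psi^2+M^2\cosh^2x-1.
\end{equation}
This operator is symmetric on $C_0^\infty(\RR^2)$ in $\mathfrak h:=L^2(\RR^2,d\nu)$, where $d\nu:=\sinh x\cosh x\,dx\,d\psi$.

The Hawking wormhole is $\RR_t\times\RR_x\times S^2$, with the same metric deprived of its last term. Here the profile is $v=(\cosh t\cosh x)u$, and we get \eqref{kg} with
\begin{equation}\label{AH}
A=-\partial_x^2+M^2\cosh^2x,\qquad \mathfrak h:=L^2(\RR).
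\end{equation}

\begin{Lemma}\label{positive}
In both cases $A\geq M^2$ on $C_0^\infty$, and its Friedrichs extension, still denoted by $A$, is injective. On the bubble, $A\geq M^2+1$ on the functions with zero mean in $\psi$.
\end{Lemma}

\begin{proof}
For \eqref{AH} this is clear, since no non-zero constant lies in $L^2(\RR)$. For \eqref{AW} and $\varphi\in C_0^\infty(\RR^2)$, an integration by parts gives
\[
\int\tanh x\,\partial_x|\varphi|^2d\nu=\int\sinh^2x\,\partial_x|\varphi|^2dx\,d\psi=-2\int|\varphi|^2d\nu.
\]
Hence
\begin{equation}\label{square}
\int\big(|\partial_x\varphi|^2-|\varphi|^2\big)d\nu=\int\Big(|\partial_x\varphi+\varphi\tanh x|^2+\frac{|\varphi|^2}{\cosh^2x}\Big)d\nu.
\end{equation}
Let $\Pi$ be the orthogonal projection on the functions with zero mean in $\psi$. It commutes with $A$, and $\|\Pi\varphi\|\leq\|\partial_\psi\varphi\|$. As $\cosh^4x\geq\sinh^2x$, we obtain
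\[
\langle\varphi,A\varphi\rangle\geq\|\varphi/\cosh x\|^2+M^2\|\varphi\|^2+\|\Pi\varphi\|^2.
\]
This inequality extends to the form domain and implies all the assertions.
\end{proof}

Identity \eqref{square} is a standard completion of the square; its right side also appears in the twisted energy of \cite{gautam}. The choice of the Friedrichs extension excludes no field of finite energy. Indeed, any $\varphi\in\mathfrak h$ for which the quadratic form of $A$ is finite is a limit of test functions in the form norm: multiply by cut-offs $\chi(x/n)$ and mollify.

\section{Spectral representation and Cauchy problem}

We call \emph{sector} a closed subspace $\cH$ of $\mathfrak h\otimes L^2(S^2)$ that reduces $A$ and $\Delta_{S^2}$, for instance the whole space. A sector has the \emph{gap} $\kappa>0$ if $A\geq\kappa^2$ on it. By Lemma \ref{positive}, each of the five cases of \cite[Theorems 9.1--9.4]{bachelot} is a sector with a gap:
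\begin{enumerate}
\item[(a)] the bubble with $M>0$;
\item[(b)] the bubble with $M=0$, for the fields with zero mean in $\psi$;
\item[(c)] the wormhole with $M>0$;
\item[(d)] the bubble with $M=0$, for the fields independent of $\psi$ in the range of $\mathbf 1_{[\delta,\infty)}(A)$, $\delta>0$;
\item[(e)] the wormhole with $M=0$, for the fields with zero mean on $S^2$ in the range of $\mathbf 1_{[\delta^2,\infty)}(A)$, $\delta>0$.
\end{enumerate}

We fix any sector, with or without a gap. We apply the spectral theorem \cite[Theorem VIII.4]{rs} to $A$ on each eigenspace of $\Delta_{S^2}$. This identifies $\cH$ with a space $L^2(Z,d\mu)$ on which
\[
A=k^2,\qquad-\Delta_{S^2}=l(l+1),\qquad A-\Delta_{S^2}=\gamma^2,
\]
for measurable functions $k,\gamma:Z\to(0,\infty)$ and $l:Z\to\NN=\{0,1,\dots\}$. We may take $k>0$ because $A$ is injective.

For a measurable function $p>0$ on $Z$, let $\cX_p$ and $\cE_p$ be the Hilbert spaces of pairs $\phi=(a,b)$ of measurable functions with finite norms
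\begin{equation}\label{spaces}
\|\phi\|_{\cX_p}^2:=\int_Z\big(p^2|a|^2+|b|^2\big)d\mu,\qquad
\|\phi\|_{\cE_p}^2:=\int_Z\big(p|a|^2+p^{-1}|b|^2\big)d\mu.
\end{equation}
Thus $N_p$ is unitary from $\cE_p$ onto $L^2(Z)^2$. The energy spaces of \eqref{kg} and \eqref{free} are $\cX_\gamma$ and $\cX_k$. On the bubble, \cite{bachelot} also requires $a\in\cH$ in these spaces, and we shall keep track of this condition. The one-particle spaces are $\cE_\gamma$ and $\cE_k$. Their norms are those defined by $(A-\Delta_{S^2})^{\pm1/4}$ and $A^{\pm1/4}$ at the beginning of \cite[Section 9]{bachelot}.\footnote{That section then writes these norms in eigenfunction expansions, that is, for particular choices of $Z$, and replaces $\gamma$ by weights such as $l+1+k$, which are equivalent to it when there is a gap. In the arXiv text, the expansion of the asymptotic norm has $k^2+1$ in place of $k^2$ in case (d), and the exponents are halved in case (e). We regard these as misprints and follow the operator definitions.}

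On $Z_n:=\{n^{-1}\leq k\leq n,\ l\leq n\}$, both \eqref{kg} and \eqref{free} are linear ordinary differential equations in $L^2(Z_n)$, with bounded and norm-continuous coefficients. A \emph{solution} in one of the spaces \eqref{spaces} is a continuous curve $\mathbf v=(v,\partial_tv)$ in that space whose restriction to every $Z_n$ solves this equation. At finite energy this is the usual notion of weak solution. Indeed, the weak formulation is continuous in the test function for the form norm, and both the projection of $C_0^\infty$ on $\cH$ and $\bigcup_nL^2(Z_n)$ are dense in the form domain.

\begin{Proposition}\label{cauchy}
The global Cauchy problem, with data at any time, is well posed in $\cX_\gamma$ and $\cE_\gamma$ for \eqref{kg}, and in $\cX_k$ and $\cE_k$ for \eqref{free}. The propagator of \eqref{free} is the unitary group
\begin{equation}\label{U}
U(t)=N_k^{-1}R(kt)N_k.
\end{equation}
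A finite energy solution of either equation with $v(0)\in\cH$ belongs to $C^1(\RR;\cH)$.
\end{Proposition}

\begin{proof}
Uniqueness holds on each $Z_n$. For existence we solve, at each point of $Z$,
\begin{equation}\label{mode}
w''+\Big(k^2+\frac{l(l+1)}{\cosh^2t}\Big)w=0,
\end{equation}
with $(w,w')(0)=(a,b)$. The coefficient of $w$ is non-increasing in $|t|$, so differentiation of the left side below shows that
\begin{equation}\label{energy}
|w'(t)|^2+\Big(k^2+\frac{l(l+1)}{\cosh^2t}\Big)|w(t)|^2\leq\gamma^2|a|^2+|b|^2.
\end{equation}
Therefore the matrix sending $(\gamma a,b)$ to $(\gamma w(t),w'(t))$ has norm at most $\cosh t$. So has its inverse, since it is a $2\times2$ matrix of determinant one. This bounds the propagator and its inverse on $\cX_\gamma$ and $\cE_\gamma$. Continuity in $t$ follows by dominated convergence. Formula \eqref{U} solves $w''+k^2w=0$ and preserves $k^2|a|^2+|b|^2$ pointwise, which settles the case of \eqref{free}. The last assertion follows from $v(t)=v(0)+\int_0^t\partial_tv(s)\,ds$.
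\end{proof}

\section{Asymptotics}

In the next two lemmas $k>0$ is a number and $l\in\NN$. We put $\gamma_l:=\sqrt{k^2+l(l+1)}$ and
\begin{equation}\label{beta}
\beta_0:=k,\qquad\beta_l:=\frac{k^2+l^2}{\beta_{l-1}}\quad(l\geq1),\qquad\theta_l:=\sum_{j=1}^l\arctan\frac jk.
\end{equation}
The first lemma is the Darboux construction, as in \cite[Section 2.2]{lmw}, in which we also record the data at $t=0$.

\begin{Lemma}\label{darboux}
Equation \eqref{mode} has a solution $f_l(t)=e^{ikt}F_l(\tanh t)$, with $F_l$ a polynomial, such that
\[
f_l(0)=\beta_l^{-1/2},\qquad f_l'(0)=i\beta_l^{1/2},\qquad F_l(\pm1)=k^{-1/2}e^{\pm i\theta_l}.
\]
\end{Lemma}

\begin{proof}
We start from $f_0=k^{-1/2}e^{ikt}$. For $l\geq1$ let $\omega:=\sqrt{k^2+l^2}$ and $D_\pm:=\partial_t\pm l\tanh t$. Since
\[
D_\mp D_\pm+\omega^2=\partial_t^2+k^2+\frac{l(l\pm1)}{\cosh^2t},
\]
the equation for $f_{l-1}$ reads $D_+D_-f_{l-1}=-\omega^2f_{l-1}$. If we define $f_l$ by the first of the relations
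\[
D_-f_{l-1}=i\omega f_l,\qquad D_+f_l=i\omega f_{l-1},
\]
the second one follows. Together they give $D_-D_+f_l=-\omega^2f_l$, which is \eqref{mode}. At $t=0$ they give
\[
f_l(0)=\omega^{-1}\beta_{l-1}^{1/2}=\beta_l^{-1/2},\qquad f_l'(0)=i\omega\beta_{l-1}^{-1/2}=i\beta_l^{1/2}.
\]
Finally $f_l$ has the stated form, with
\[
i\omega F_l(s)=(ik-ls)F_{l-1}(s)+(1-s^2)F_{l-1}'(s).
\]
Hence $F_l(\pm1)/F_{l-1}(\pm1)=(k\pm il)/\omega=e^{\pm i\arctan(l/k)}$.
\end{proof}

\begin{Lemma}\label{product}
Let $q=q(k):=\big(1-(1+k^2)^{-2}\big)^{1/2}$, an increasing function of $k$ with values in $(0,1)$. For $l\geq1$,
\begin{equation}\label{parity}
2^{-1/2}\,q^{(-1)^l}\leq\frac{\beta_l}{\gamma_l}\leq2^{1/2}\,q^{(-1)^l}.
\end{equation}
In particular $q/\sqrt2\leq\beta_l/\gamma_l\leq\sqrt2/q$ for all $l\geq0$.
\end{Lemma}

\begin{proof}
For $j\geq1$ put $q_j:=\gamma_j\gamma_{j-1}/(\beta_j\beta_{j-1})$. Then
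\[
q_j^2=\frac{(k^2+j^2+j)(k^2+j^2-j)}{(k^2+j^2)^2}=1-\frac{j^2}{(k^2+j^2)^2},
\]
so $q_1=q$ and $1-j^{-2}\leq q_j^2\leq1$. As $\beta_0=\gamma_0$, we have the Wallis-type product
\[
\frac{\beta_l}{\gamma_l}=q_l^{-1}\,q_{l-1}\,q_{l-2}^{-1}\cdots q_1^{(-1)^l}.
\]
The product of the factors with $j\geq2$ lies between $q_2\cdots q_l$ and its inverse, and
\[
(q_2\cdots q_l)^2\geq\prod_{j=2}^l\frac{(j-1)(j+1)}{j^2}=\frac{l+1}{2l}\geq\frac12.\qedhere
\]
\end{proof}

From now on $\beta=\beta_l(k)$ and $\theta=\theta_l(k)$ are functions on $Z$. We introduce the matrices
\begin{equation}\label{Omega}
\Omega_\pm:=N_k^{-1}R(\pm\theta)N_\beta,\qquad S:=\Omega_+\Omega_-^{-1}=N_k^{-1}R(2\theta)N_k.
\end{equation}
The next theorem identifies $\Omega_-$ and $\Omega_+$ with the incoming and outgoing wave operators, and hence $S$ with the scattering operator.

\begin{Theorem}\label{asymptotic}
In any sector, let $\mathbf v$ be a solution of \eqref{kg} in $\cX_\gamma$. There are unique solutions $\mathbf v_\pm$ of \eqref{free} in $\cX_k$ such that
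\[
\|\mathbf v(t)-\mathbf v_\pm(t)\|_{\cX_k}\longrightarrow0,\qquad t\to\pm\infty.
\]
They are given by $\mathbf v_\pm(0)=\Omega_\pm\mathbf v(0)$. The maps $\Omega_\pm$ are one-to-one, and
\begin{equation}\label{equal}
\|\mathbf v_+(0)\|_{\cX_k}=\|\mathbf v_-(0)\|_{\cX_k}\leq\|\mathbf v(0)\|_{\cX_\gamma}.
\end{equation}
If $v(0)\in\cH$, then $v_\pm\in C^1(\RR;\cH)$.
\end{Theorem}

\begin{proof}
Let $\mathbf v(0)=(a,b)$. By Lemma \ref{darboux}, at each point of $Z$ we have
\[
v(t)=\beta^{1/2}a\,\re f_l(t)+\beta^{-1/2}b\,\im f_l(t).
\]
We define
\begin{equation}\label{vpm}
v_\pm(t):=k^{-1/2}\big[\beta^{1/2}a\cos(kt\pm\theta)+\beta^{-1/2}b\sin(kt\pm\theta)\big].
\end{equation}
This is the free solution with data $\Omega_\pm(a,b)$. By the same lemma, $v-v_\pm$ and its time derivative tend to zero pointwise as $t\to\pm\infty$. Letting $t\to\pm\infty$ in \eqref{energy}, we get
\[
k^2|v_\pm|^2+|\partial_tv_\pm|^2=k\big(\beta|a|^2+\beta^{-1}|b|^2\big)\leq\gamma^2|a|^2+|b|^2.
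\]
This proves \eqref{equal}. With \eqref{energy}, it also bounds the integrand of $\|\mathbf v(t)-\mathbf v_\pm(t)\|^2_{\cX_k}$ by $4(\gamma^2|a|^2+|b|^2)$, so dominated convergence applies. The states $\mathbf v_\pm$ are unique because $U(t)$ is unitary, and $\Omega_\pm$ are one-to-one because they are invertible matrices.

It remains to check that $v_\pm(0)\in\cH$ when $a\in\cH$. This is automatic if there is a gap, so what follows is not needed in Section 5. Where $k\geq1$ we use $kv_\pm(0)\in\cH$, and where $l=0$ we have $v_\pm(0)=a$. Where $k<1$ and $l\geq1$,
\[
0\leq\frac{l\pi}{2}-\theta=\sum_{j=1}^l\arctan\frac kj\leq2k\sqrt l.
\]
Together with \eqref{parity}, this gives $\beta\asymp kl$ and $|\sin\theta|\leq2k\sqrt l$ for even $l$, and $\beta\asymp l/k$ and $|\cos\theta|\leq2k\sqrt l$ for odd $l$, with absolute constants. In both cases \eqref{vpm} yields $|v_\pm(0)|\leq C(l|a|+|b|)$, which is square integrable since $l\leq\gamma$.
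\end{proof}

\section{Classical and quantum scattering}

The spaces of positive and negative frequency and the symplectic form are
\begin{equation}\label{sigma}
\cE^\pm_k:=\{(a,b)\in\cE_k:\ b=\pm ika\},\qquad
\sigma(\phi_1,\phi_2):=\re\int_Z\big(\bar a_1b_2-\bar b_1a_2\big)d\mu.
\end{equation}
The matrices $U(t)$, $\Omega_\pm$ and $S$ are real with determinant one. They therefore preserve the integrand of $\sigma$, as well as its bilinear version $a_1b_2-b_1a_2$. Proposition \ref{cauchy} and the following theorem, applied to the sectors (a)--(e), give Theorems 9.1--9.4 of \cite{bachelot}.

\begin{Theorem}\label{classical}
In any sector, the wave operators determine unique unitary operators $\Omega_\pm:\cE_\beta\to\cE_k$. The scattering operator $S$ is unitary on $\cE_k$ and commutes with $U(t)$. It preserves both terms of the orthogonal sum $\cE_k=\cE_k^+\oplus\cE_k^-$, and acts on $\cE_k^\pm$ as multiplication by
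\begin{equation}\label{phase}
e^{\pm2i\theta}=\prod_{j=1}^l\frac{k\pm ij}{k\mp ij}.
\end{equation}
If the sector has a gap $\kappa$, the wave operators extend uniquely from $\cX_\gamma$ to isomorphisms from $\cE_\gamma$ onto $\cE_k$, and
\[
\frac{q(\kappa)}{\sqrt2}\,\|\phi\|_{\cE_\gamma}^2\leq\|\Omega_\pm\phi\|_{\cE_k}^2\leq\frac{\sqrt2}{q(\kappa)}\,\|\phi\|_{\cE_\gamma}^2.
\]
\end{Theorem}

\begin{proof}
In \eqref{Omega}, $N_\beta$ and $N_k$ are unitary from $\cE_\beta$ and $\cE_k$ onto $L^2(Z)^2$, and the rotations are unitary on $L^2(Z)^2$. Hence $\Omega_\pm$ and $S$ are unitary. Rotations commute with each other, and $R(s)$ multiplies the orthogonal vectors $(1,\pm i)$ by $e^{\pm is}$. Since $N_k\cE_k^\pm=\{(h,\pm ih):h\in L^2(Z)\}$, the other assertions on $S$ follow. If $k\geq\kappa$, then $\cX_\gamma\subset\cE_\gamma$, and Lemma \ref{product} shows that $\cE_\beta=\cE_\gamma$, with the stated bounds for $\|\phi\|^2_{\cE_\beta}=\|\Omega_\pm\phi\|^2_{\cE_k}$. Uniqueness holds in each case because $\bigcup_nL^2(Z_n)^2$ is contained in $\cX_\gamma$ and dense in every $\cE_p$.
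\end{proof}

We turn to the quantum field, for which we need the following standard facts \cite[Theorem X.41]{rs}. Let $\mathcal K$ be a complex Hilbert space, with scalar product antilinear in the first variable. The symmetric Fock space over $\mathcal K$ carries unitary Weyl operators $W(h)$, $h\in\mathcal K$, which satisfy $W(h)W(g)=e^{-\frac i2\im\langle h,g\rangle}W(h+g)$. If $V$ is unitary on $\mathcal K$, then $\Gamma(V):=\bigoplus_{n\geq0}V^{\otimes n}$ is unitary, fixes the vacuum $\Psi_0$, and satisfies $\Gamma(V)W(h)\Gamma(V)^{-1}=W(Vh)$.

We take $\mathcal K:=L^2(Z)^2$, with one copy for particles and one for antiparticles, and
\begin{equation}\label{K}
K(a,b):=\frac1{\sqrt2}\big(k^{1/2}a+ik^{-1/2}b,\ k^{1/2}\bar a+ik^{-1/2}\bar b\big).
\end{equation}
This is a real-linear isometry from $\cE_k$ onto $\mathcal K$, and expanding the scalar product gives $\im\langle K\phi_1,K\phi_2\rangle=\sigma(\phi_1,\phi_2)$. The row vector $(1,i)$ satisfies $(1,i)R(s)=e^{-is}(1,i)$. Hence, for any real measurable function $s$ on $Z$,
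\begin{equation}\label{intertwine}
K\,N_k^{-1}R(s)N_k=e^{-is}K.
\end{equation}
In particular $KU(t)=e^{-itk}K$ with $k>0$. These properties say that $K$ is the one-particle structure of $(\cE_k,U,\sigma)$ in the sense of \cite{kay}. The Fock-Cook quantization is by definition $\phi\mapsto W(K\phi)$. We now obtain Theorem 9.5 of \cite{bachelot}, with no assumption of a gap.

\begin{Theorem}\label{quantum}
In any sector, there is a unitary operator $\mathbf S$ on the Fock space such that
\[
\mathbf S\,W(K\phi)\,\mathbf S^{-1}=W(KS\phi)\quad\text{for all }\phi\in\cE_k,\qquad\mathbf S\Psi_0=\Psi_0.
\]
\end{Theorem}

\begin{proof}
By \eqref{Omega} and \eqref{intertwine}, $KS=e^{-2i\theta}K$. Take $\mathbf S:=\Gamma(e^{-2i\theta})$.
\end{proof}

For a real field the proof is the same, with $\mathcal K=\cH$ and $K(a,b)=A^{1/4}a+iA^{-1/4}b$ on real data.

\section{Conclusion and open issues}

The classical and quantum scattering theory on both space-times follows from the formula \eqref{Omega} and the estimate \eqref{parity}. These apply to \eqref{kg} for any non-negative injective self-adjoint operator $A$ on a separable space $\mathfrak h$. The nature of the spectrum of $A$, which is determined in \cite{bachelot}, decides whether the asymptotic fields are almost periodic or dispersive. It plays no part in the scattering theorem.

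The proof also locates the infrared problem. Since $\beta_1/\gamma_1=1/q(k)$ is unbounded as $k\to0$, the wave operators are unbounded from $\cE_\gamma$ to $\cE_k$ as soon as the spectrum of $A$ on the modes $l=1$ reaches zero. The cut-off serves only to identify $\cE_\gamma$ with $\cE_\beta$, on which they are always unitary. The resonances found in \cite{bachelot} are the poles $k=\pm i,\dots,\pm il$ of \eqref{phase}.

Lemma \ref{darboux} depends on the exact form of the potential $l(l+1)/\cosh^2t$. We do not know a substitute for it on the rotating or colliding bubbles whose study is proposed in \cite{bachelot}.

\section*{Index of Notation}
\[
\begin{array}{ll@{\qquad}ll@{\qquad}ll}
N_p,\ R&\eqref{NR}&A&\eqref{AW},\ \eqref{AH}&\cX_p,\ \cE_p&\eqref{spaces}\\
U&\eqref{U}&\beta,\ \theta&\eqref{beta}&\Omega_\pm,\ S&\eqref{Omega}\\
\cE_k^\pm,\ \sigma&\eqref{sigma}&K&\eqref{K}&k,\ l,\ \gamma&\text{Section 3}
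\end{array}
\]

\end{document}
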